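\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Periodic points and dense orbits in positive characteristic]
{Periodic points of analytic automorphisms and Zariski dense orbits in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

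\begin{abstract}
Let $K$ be a complete non-archimedean field of characteristic $p>0$ and $f$ an analytic automorphism of the closed unit polydisc whose reduction is the identity. For $K=\overline{\F}_p((t))$, Xie conjectured that the periodic points of $f$ are not dense unless $f$ has finite order.

We show that the conjecture is false for every $p$ and in every dimension: any countable set consists of periodic points of some $f$ of infinite order. On the other hand, it holds as soon as one periodic point has a multiplier different from $1$.

The proof of the latter result also yields convergent vector fields tangent to the orbit closures near a fixed point, even when $f$ is not linearizable. We deduce that a rational self-map over any algebraically closed field of characteristic $p$ has a Zariski dense orbit if it has a periodic point with multiplicatively independent multipliers. This extends a theorem of Amerik, Bogomolov and Rovinsky to positive characteristic.
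\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $K$ is a field of characteristic $p>0$ which is complete for a non-trivial absolute value, and $\OO$ is its valuation ring.

Denote by $\GG_n$ the group of analytic automorphisms $f$ of the polydisc $\OO^n$ with $\|f-\id\|<1$ for the Gauss norm (cf.~\ref{not}). Over a $p$-adic field, the iterates of a map close enough to the identity are interpolated by an analytic flow (cf.~\cite[Theorem 1]{Po}). The periodic points are then the zeros of a vector field, so they are nowhere dense unless the map is the identity. This is a basic tool for the dynamical Mordell--Lang conjecture and the Zariski dense orbit conjecture in characteristic $0$. In characteristic $p$ there is no such interpolation. Xie conjectured that its consequence for periodic points nevertheless remains true.

\begin{conjecture}[{\cite[Conjecture 1.1]{Xi}}]\label{conj}
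Let $K=\overline{\F}_p((t))$ and let $f$ be an analytic automorphism of $\OO^n$ with $f\equiv\id \bmod t$. If $f$ has infinite order, then its periodic points are not dense in $\OO^n$ for the $t$-adic topology.
\end{conjecture}

Our main Theorem \ref{thm-main} disproves Conjecture \ref{conj} for all $p$ and all $n\ge 1$.

\begin{theorem}\label{thm-main}
Let $S\subseteq\OO^n$ be a countable set and let $t\in K$ with $0<|t|<1$. Then there is an $f\in\GG_n$ with the following properties.
\begin{itemize}
\item[(1)] $f\equiv\id\bmod t$, and the Jacobian matrix of $f$ is everywhere the identity.
\item[(2)] Every point of $S$ is $f$-periodic.
\item[(3)] For each $m\ge1$, the iterate $f^m$ has only finitely many fixed points. In particular, $f$ has infinite order.
\end{itemize}
\end{theorem}

For $K=\overline{\F}_p((t))$, one may take for $S$ the dense set $\overline{\F}_p[t]^n$, or even the set of all points of $\OO^n$ which are algebraic over $\F_p(t)$. So the hypotheses of Conjecture \ref{conj} do not guarantee a single algebraic point of $\OO^n$ with infinite orbit.

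The closest earlier results concern one variable and point in the opposite direction. Lindahl and Rivera-Letelier showed that in characteristic $p$ a periodic point is isolated among periodic points if it is irrationally indifferent \cite[Corollary 1.1]{LR1} or generic parabolic \cite{LR2}; see \cite{NR} for further parabolic cases. The periodic points in Theorem \ref{thm-main} are parabolic, so for $n=1$ and $S$ dense our maps also violate \cite[Conjecture 1.2]{LR1}.

The next theorem shows that all multipliers of a counterexample must be equal to $1$.

\begin{theorem}\label{thm-centre}
Let $f\in\GG_n$ and let $o\in\OO^n$ be a periodic point. Suppose that exactly $s$ of the multipliers at $o$, counted with multiplicity, are equal to $1$. Then we have:
\begin{itemize}
\item[(1)] After a finite extension of $K$, there are analytic coordinates $w_1,\dots,w_n$ on a polydisc around $o$ such that every periodic point in it satisfies $w_{s+1}=\dots=w_n=0$.
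\item[(2)] If $s<n$, then the periodic points of $f$ are not dense in $\OO^n$.
\item[(3)] If $s=0$, then $o$ is isolated among the periodic points.
\end{itemize}
\end{theorem}

Part (3) is a counterpart in several variables of \cite[Corollary 1.1]{LR1}; see \cite{Le} for $p$-adic fields.

We now turn to rational self-maps over an algebraically closed field $k$ of characteristic $p$. For $k\ne\overline{\F}_p$, the Zariski dense orbit conjecture predicts a dense orbit unless the map has a non-constant invariant rational function or an iterate has a Frobenius factor of large dimension (cf.~\cite[Conjecture 1.2]{GS}). Known cases include regular self-maps of split semiabelian varieties defined over $\overline{\F}_p$ \cite{GS}, automorphisms of projective surfaces, and endomorphisms of smooth projective varieties whose first dynamical degree exceeds the others \cite[Theorems 1.10 and 1.11]{Xi}. For arbitrary maps it is known after a field extension of transcendence degree at least the dimension \cite[Proposition 1.7]{Xi}.

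Over $\overline{\mathbb{Q}}$, Amerik, Bogomolov and Rovinsky \cite[Corollary 2.7]{ABR} obtained a dense orbit from a fixed point with multiplicatively independent multipliers. Their proof linearizes the map $p$-adically. In characteristic $p$ this is impossible in general: for $p$ odd and $0<|\lambda-1|<1$, already $\lambda z+z^2$ is not linearizable (cf.~\cite[Theorem 2.3]{Li}). Theorem \ref{thm-dense} below shows that their conclusion still holds, with no condition on the transcendence degree of $k$. Unlike \cite[Corollary 2.10]{ABR}, it also allows arbitrary resonances.

\begin{theorem}\label{thm-dense}
Let $f:X\dashrightarrow X$ be a dominant rational self-map of a variety of dimension $n$ over $k$. Suppose $f$ has an \'etale periodic point (cf.~\ref{not}) whose multipliers generate a subgroup of $k^*$ of rank $\rho\ge1$. Then we have:
\begin{itemize}
\item[(1)] The points of $X(k)$ whose orbit is well defined and has Zariski closure of dimension at least $\rho$ are Zariski dense in $X$. In particular, if $\rho=n$, then $f$ has a Zariski dense orbit.
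\item[(2)] Suppose further that $f$ is birational and $\rho=n-1$. Then $f$ has a Zariski dense orbit or a non-constant invariant rational function.
\end{itemize}
\end{theorem}

For instance, let $\lambda_1,\dots,\lambda_n\in\F_p[t]$ be distinct monic irreducible polynomials. Then every polynomial self-map of $\mathbb{A}^n$ over $\overline{\F_p(t)}$ which fixes $0$ with linear part $\diag(\lambda_1,\dots,\lambda_n)$ has a Zariski dense orbit.

Theorem \ref{thm-main} follows from a closing lemma for maps with derivative $1$ (Proposition \ref{prop-close}). Theorems \ref{thm-centre} and \ref{thm-dense} follow from a construction of operators which are limits of polynomials in $(f^N)^*$ for all $N$ at once (Proposition \ref{prop-op}).

The maps in Theorem \ref{thm-main} are constructed as limits of polynomial maps of unbounded degree. We do not know the answer to the following.

\begin{question}
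Does Conjecture \ref{conj} hold when $f$ is the restriction of a rational self-map of an algebraic variety?
\end{question}

\section{Preliminary results}

\begin{setup}{\bf Notation and terminology.}\label{not}
Let $A=K\langle z_1,\dots,z_n\rangle$ be the Tate algebra of power series whose coefficients tend to $0$. The Gauss norm $\|\cdot\|$ is the maximum of the absolute values of the coefficients; it is multiplicative. We use the same symbol for the maximum norm of a tuple and for the norm of an operator on $A$. An {\it analytic self-map} of $\OO^n$ is a tuple $f\in A^n$ with $\|f\|\le1$. It is $1$-Lipschitz, and $f^*\varphi:=\varphi\circ f$ is an operator of norm $1$ on $A$. An exponent on a self-map denotes an iterate.

The {\it multipliers} of a periodic point $o$ of period $m$ are the eigenvalues of the differential of $f^m$ at $o$. If $f\in\GG_n$, then every multiplier $\lambda$ satisfies $|\lambda-1|<1$.

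Varieties are irreducible and reduced. The orbit of a point under a rational self-map $f$ is {\it well defined} if $f$ can be applied to it any number of times in succession. A periodic point $o$ of period $m$ is {\it \'etale} if it is a smooth point, its orbit is well defined, and the differential of $f^m$ at $o$ is invertible.
\end{setup}

As in \cite{Po}, we control the iterates through the operator $f^*-1$.

\begin{lemma}\label{lem-basic}
Let $f$ and $g$ be analytic self-maps of $\OO^n$. Then we have:
\begin{itemize}
\item[(1)] $\|f^*-g^*\|\le\|f-g\|$, and $\|f^m-g^m\|\le\|f-g\|$ for all $m\ge0$.
\item[(2)] Suppose $\|f-\id\|<1$. Then $f^{p^r-1}$ converges to an inverse of $f$ as $r\to\infty$, and $f$ is an isometry. If $i\equiv j\bmod p^r$, then
$$\|f^i-f^j\|\le\|(f^*)^i-(f^*)^j\|\le\|f-\id\|^{p^r}.$$
\end{itemize}
\end{lemma}

\begin{proof}
(1) The first inequality is checked on monomials by telescoping. Telescoping again gives $\|(f^*)^m-(g^*)^m\|\le\|f^*-g^*\|$, and we apply this to the coordinates.

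(2) Since $(f^*)^{p^r}-1=(f^*-1)^{p^r}$, the inequality holds for $i,j\ge0$ by (1). So $f^{p^r-1}$ is a Cauchy sequence and its limit is inverse to $f$. The inequality then extends to all $i,j\in\Z$. Both $f$ and $f^{-1}$ are $1$-Lipschitz, so $f$ is an isometry.
\end{proof}

We need the following two known results.

\begin{theorem}[cf.~\cite{Kap}]\label{thm-kap}
Every continuous $K$-valued function on a compact subset of $K$ is a uniform limit of polynomials with coefficients in $K$.
\end{theorem}

\begin{theorem}[Roquette; cf.~\cite{Kah}]\label{thm-cl}
The divisor class group of a normal integral scheme of finite type over $\Z$ is finitely generated. Hence, by spreading out, so is that of a normal variety over a finitely generated field.
\end{theorem}

\section{A closing lemma and the proof of Theorem \ref{thm-main}}

In this section, $z$ is a single variable and $t\in K$ is fixed with $0<|t|<1$. Set
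$$G:=\{z+u(z)\mid u\in t\,\OO\langle z^p\rangle\}\subseteq\GG_1 .$$
This set is closed and stable under composition, so it is a group by Lemma \ref{lem-basic}. For $u\in t\,\OO\langle z^p\rangle$ and $a\in\OO$, we have
\begin{equation}\label{eq-frob}
u(z)-u(a)\in t\,(z-a)^p\,\OO\langle z\rangle .
\end{equation}

Let $f=z+u\in G$ and let $x\in\OO$ be a point which is not $f$-periodic. For $i\in\Z$ and $r\ge0$, set
$$x_i:=f^i(x),\qquad \delta_r:=|x_{p^r}-x|,\qquad \Pi_r:=\prod_{0<a<p^r}|x_a-x| .$$
Note that $0<\delta_r\le|t|$. We shall close the orbit of $x$ at time $p^r$ by adding to $f$ a constant multiple of the $p$-th power of a Lagrange polynomial. The size of this perturbation is governed by $\delta_r/\Pi_r^p$.

\begin{lemma}\label{lem-dist}
With the above notation, we have:
\begin{itemize}
\item[(1)] $\delta_{r+1}\le|t|\,\delta_r^p$.
\item[(2)] $|x_i-x_j|=\delta_r$ if $p^r$ is the largest power of $p$ dividing $i-j$.
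\end{itemize}
\end{lemma}

\begin{proof}
Write $g:=f^{p^r}=z+v$, so that $|v(x)|=\delta_r$. Since $g$ is an isometry, $|g^i(x)-x|\le\delta_r$ for all $i$. For $a\ge1$, we have $g^a(x)-x=\sum_{0\le i<a}v(g^i(x))$. So \eqref{eq-frob} gives
$$|g^a(x)-x-a\,v(x)|\le|t|\,\delta_r^p<\delta_r .$$
Taking $a=p$ proves (1). If $p\nmid a$, we get $|g^a(x)-x|=\delta_r$. This proves (2), since $f$ is an isometry.
\end{proof}

The bound in Lemma \ref{lem-dist}(1) is too weak to close the orbit. The key estimate is the following.

\begin{lemma}\label{lem-key}
$\delta_r/\Pi_r^p\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
The statement does not change when $K$ is enlarged, so we may assume $K$ is perfect. Then $u=h^p$ for some $h\in\OO\langle z\rangle$. Let $r\ge1$ and $N:=p^r$. Unless otherwise indicated, sums and products run over $\{0,\dots,N-1\}$. Since $x_N-x=\sum_iu(x_i)$, we have
\begin{equation}\label{eq-sum}
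\Big|\sum_ih(x_i)\Big|=\delta_r^{1/p}.
\end{equation}
We shall compare this sum with a divided difference of order $N-1$.

For $i\ge0$, set
$$V_i(z):=\frac{f^{-i}(z)-x}{z-x_i},\qquad U_r:=\prod_{0\le i<p^r}V_i .$$
Since $f^{-i}\in G$ sends $x_i$ to $x$, \eqref{eq-frob} shows that $V_i\in1+t\,\OO\langle z\rangle$ and $V_i(x_i)=1$.

We claim that $\|U_r-1\|\to0$. Indeed, for all $i,j\ge0$,
$$(z-x_i)(V_i-V_j)=f^{-i}-f^{-j}+(x_i-x_j)V_j .$$
Since $\|z-x_i\|=1$, Lemma \ref{lem-basic}(2) gives $\|V_i-V_j\|\le|t|^{p^r}$ whenever $i\equiv j\bmod p^r$. Therefore $\|U_{r+1}-U_r^p\|\le|t|^{p^r}$, and hence
$$\|U_{r+1}-1\|\le\max\{\|U_r-1\|^p,\ |t|^{p^r}\}.$$
As $U_0=1$, induction gives $\|U_r-1\|\le|t|^{p^{r-1}}$. This proves the claim.

Let $P(z):=\prod_i(z-x_i)$ and define a continuous linear form on $K\langle z\rangle$ by
$$\ell_r(\varphi):=\sum_i\frac{\varphi(x_i)}{P'(x_i)} .$$
By Lagrange interpolation, $\ell_r(z^m)$ is the coefficient of $z^{N-1}$ in the remainder of $z^m$ modulo the monic polynomial $P\in\OO[z]$. So it lies in $\OO$, and it vanishes for $m<N-1$. Thus $|\ell_r(\varphi)|\le\|\varphi\|$, and $\ell_r(\varphi)\to0$ for each fixed $\varphi$. By the claim,
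\begin{equation}\label{eq-eta}
\eta_r:=|\ell_r(h/U_r)|\le\max\{|\ell_r(h)|,\ \|U_r-1\|\}\longrightarrow0 .
\end{equation}

Next we show that the denominators $P'(x_i)U_r(x_i)$ are almost independent of $i$. Since $V_i(x_i)=1$, we have
$$P'(x_i)\,U_r(x_i)=\prod_{j\ne i}(x_i-x_j)V_j(x_i)=\prod_{j\ne i}(x_{i-j}-x).$$
In each factor with $j>i$, replace $x_{i-j}$ by $x_{i-j+N}$. The product then becomes
$$d:=\prod_{0<a<N}(x_a-x),\qquad |d|=\Pi_r .$$
By Lemma \ref{lem-dist}, each replaced factor has absolute value at least $\delta_{r-1}$ and changes by an element of absolute value $\delta_r<\delta_{r-1}$. Therefore
$$\frac{d}{P'(x_i)U_r(x_i)}=1+\epsilon_i\quad\text{with}\quad|\epsilon_i|\le\frac{\delta_r}{\delta_{r-1}},$$
and so
\begin{equation}\label{eq-compare}
d\cdot\ell_r(h/U_r)=\sum_ih(x_i)+\sum_i\epsilon_ih(x_i).
\end{equation}
Since $1-1/p\ge1/p$, Lemma \ref{lem-dist}(1) gives $\delta_r^{1-1/p}\le\delta_r^{1/p}<\delta_{r-1}$, that is, $\delta_r/\delta_{r-1}<\delta_r^{1/p}$. By \eqref{eq-sum}, the first sum in \eqref{eq-compare} thus has strictly larger absolute value than the second. Hence $\Pi_r\eta_r=\delta_r^{1/p}$, and the lemma follows from \eqref{eq-eta}.
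\end{proof}

\begin{proposition}\label{prop-close}
Let $f\in G$ be a polynomial, $\Sigma\subseteq\OO$ a finite set with $f(\Sigma)=\Sigma$, and $x\in\OO$ a point which is not $f$-periodic. Then for every $\epsilon>0$ there is a polynomial $g\in G$ such that:
\begin{itemize}
\item[(1)] $\|g-f\|<\epsilon$ and $\deg g>\deg f$;
\item[(2)] $g=f$ on $\Sigma$; and
\item[(3)] $x$ is $g$-periodic.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Q(z):=\prod_{y\in\Sigma}(z-y)$. Since $f$ is an isometry permuting $\Sigma$ and $x\notin\Sigma$, we have $|Q(x_i)|=|Q(x)|\ne0$ for all $i$. For $N=p^r$ with $r\ge1$, set
$$R(z):=Q(z)\prod_{i=0}^{N-2}(z-x_i),\qquad g(z):=f(z)+(x-x_N)\Big(\frac{R(z)}{R(x_{N-1})}\Big)^p .$$
Then $g$ agrees with $f$ on $\Sigma$ and at $x_0,\dots,x_{N-2}$, while $g(x_{N-1})=x$. So (2) and (3) hold.

Note that $\|R\|=1$ and $|R(x_{N-1})|=|Q(x)|\,\Pi_r$. Hence
$$\|g-f\|=|Q(x)|^{-p}\,\delta_r/\Pi_r^p ,$$
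which tends to $0$ by Lemma \ref{lem-key}. Moreover, $g-f$ lies in $K[z^p]$ and has degree at least $p(N-1)$. So $g\in G$ and (1) holds when $r\gg1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
First assume $n=1$. We may write $S=\{s_1,s_2,\dots\}$. Set $f_0:=z+tz^p$, $\Sigma_0:=\emptyset$ and $\epsilon_0:=|t|$. For $j\ge1$, we construct a polynomial $f_j\in G$ of degree at least $2$, a finite set $\Sigma_j\supseteq\Sigma_{j-1}\cup\{s_j\}$ with $f_j(\Sigma_j)=\Sigma_j$, and a number $\epsilon_j>0$.

If $s_j$ is $f_{j-1}$-periodic, let $f_j:=f_{j-1}$. Otherwise, let $f_j$ be given by Proposition \ref{prop-close} applied to $f_{j-1}$, $\Sigma_{j-1}$, $s_j$ and $\epsilon_{j-1}$. In both cases, $f_j=f_{j-1}$ on $\Sigma_{j-1}$ and $\|f_j-f_{j-1}\|<\epsilon_{j-1}$. Let $\Sigma_j$ be the union of $\Sigma_{j-1}$ and the $f_j$-orbit of $s_j$, and set
$$\epsilon_j:=\min\{\epsilon_{j-1}/2,\ \|f_j^{\,j!}-\id\|\}.$$
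This is positive because $\deg f_j\ge2$.

The sequence $f_j$ converges to some $f\in G$, so (1) holds. We have $f=f_j$ on $\Sigma_j$, which gives (2). By the ultrametric inequality, $\|f-f_j\|<\epsilon_j$. So Lemma \ref{lem-basic}(1) gives
$$\|f^{j!}-f_j^{\,j!}\|<\|f_j^{\,j!}-\id\|,$$
and $f^{j!}\ne\id$ for every $j\ge1$. Thus $f^m(z)-z$ is a non-zero element of $K\langle z\rangle$ for every $m\ge1$. It has finitely many zeros by Weierstrass preparation. This proves (3).

For general $n$, apply the above to the countable set of all coordinates of points of $S$, and take $f\times\dots\times f$.
\end{proof}

\section{Spectral operators and the proof of Theorem \ref{thm-centre}}

Let $f$ be a germ of analytic self-map of $K^n$ fixing $0$, with linear part $\diag(\lambda_1,\dots,\lambda_n)$ where $|\lambda_i-1|<1$. Let $\Lambda\subseteq K^*$ be the closure of the group generated by the $\lambda_i$. It is compact, being the image of the continuous map $\Z_p^n\to K^*$, $a\mapsto\lambda^a:=\prod_i\lambda_i^{a_i}$. For $c\in K^*$, set $f_c(z):=c^{-1}f(cz)$. As $c\to0$, the map $f_c$ tends to its linear part in the Gauss norm. In particular, $f_c\in\GG_n$ for $|c|$ small.

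The derivations in the following proposition play the role of the vector field generating a $p$-adic flow. Separating the eigenvalues $\lambda^m$ by a polynomial is an idea already used for linear maps in \cite[Lemma 2.6]{ABR}. Here we combine it with the identity $(a+b)^p=a^p+b^p$ for commuting operators.

\begin{proposition}\label{prop-op}
Let $\chi:\Lambda\to\F_p$ be a continuous function, and let $E_0$ be the operator on $A$ given by $E_0(z^m)=\chi(\lambda^m)z^m$. Suppose $|c|$ is sufficiently small and put $\sigma:=f_c^*$. Then there is a bounded $K$-linear operator $E$ on $A$ such that:
\begin{itemize}
\item[(1)] $\|E-E_0\|<1$ and $E(1)=\chi(1)$.
\item[(2)] For every $N\ge1$, $E$ lies in the closure of $K[\sigma^N]$ for the operator norm.
\item[(3)] If $\chi$ is a homomorphism to the additive group $\F_p$, then $E$ is a derivation.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem \ref{thm-kap}, there is a polynomial $\Phi$ with $\sup_\Lambda|\Phi-\chi|<1$. Let $\sigma_0$ be the pullback by the linear part of $f$. Then $\Phi(\sigma_0)z^m=\Phi(\lambda^m)z^m$, so $\|\Phi(\sigma_0)-E_0\|<1$. By Lemma \ref{lem-basic}(1), $\sigma\to\sigma_0$ as $c\to0$. So for $|c|$ small, the operator $T:=\Phi(\sigma)$ satisfies $\|T-E_0\|<1$.

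Since $\|E_0\|\le1$ and $E_0^p=E_0$, we get $\|T^p-T\|<1$. Note that
$$T^{p^{r+1}}-T^{p^r}=(T^p-T)^{p^r}.$$
Hence $T^{p^r}$ converges to an operator $E$ with $\|E-T\|<1$. For $\lambda\in\Lambda$, we have $\Phi(\lambda)^{p^r}\to\chi(\lambda)$, because $\chi(\lambda)\in\F_p$. In particular, $E(1)=\chi(1)$. This proves (1).

For (2), write $N=p^aN'$ with $p\nmid N'$. We have $T^{p^r}\in K[\sigma^{p^r}]$ for every $r$. So $E$ lies in the closure of $K[\sigma^{p^a}]$. Choose integers $b_r\ge1$ with $b_rN'\equiv1\bmod p^r$. Then $\sigma^{b_rN}\to\sigma^{p^a}$ by Lemma \ref{lem-basic}(2). So $\sigma^{p^a}$, and hence $E$, lies in the closure of $K[\sigma^N]$.

For (3), let $\mathfrak{m}:=(z_1,\dots,z_n)\subseteq A$. The closed ideals $\mathfrak{m}^j$ are stable under $\sigma$ and hence under $E$. The eigenvalues of $\sigma$ on the finite-dimensional algebra $A/\mathfrak{m}^j$ are monomials in the $\lambda_i$. Let $A/\mathfrak{m}^j=\bigoplus_{\lambda\in\Lambda}M_\lambda$ be the decomposition into generalized eigenspaces. For $r\gg1$, $\sigma^{p^r}$ acts on $M_\lambda$ as $\lambda^{p^r}$. Since $\sigma^{p^r}$ is a ring homomorphism and $\lambda\mapsto\lambda^{p^r}$ is injective, $M_\lambda M_\mu\subseteq M_{\lambda\mu}$. Also, $T^{p^r}$ acts on $M_\lambda$ as $\Phi(\lambda)^{p^r}$ for $r\gg1$, so $E$ acts on it as $\chi(\lambda)$. If $\chi$ is a homomorphism, then $E$ is therefore a derivation of $A/\mathfrak{m}^j$ for every $j$. Now (3) follows from $\bigcap_j\mathfrak{m}^j=0$.
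\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-centre}]
Replacing $f$ by its iterate of order the period of $o$, we may assume $o$ is fixed. Extend $K$ so that it contains the multipliers. Replacing $f$ further by $f^{p^a}$ with $a\gg1$ makes the differential at $o$ diagonalizable, and changes neither $s$ nor the set of periodic points. After an affine change of coordinates, the germ of $f$ at $o=0$ is as above, with $\lambda_i=1$ exactly for $i\le s$.

Choose a continuous function $\chi:\Lambda\to\F_p$ with $\chi(1)=0$ and $\chi(\lambda_i)=1$ for all $i>s$. Let $c$, $\sigma$ and $E$ be as in Proposition \ref{prop-op}. Set $w_i:=z_i$ for $i\le s$ and $w_i:=E(z_i)$ for $i>s$. Then $\|w_i-z_i\|<1$ for all $i$. So $(w_1,\dots,w_n)$ is a system of analytic coordinates on $\OO^n$ by Lemma \ref{lem-basic}(2).

Let $x\in\OO^n$ satisfy $f_c^N(x)=x$ for some $N\ge1$. Every $B\in K[\sigma^N]$ satisfies
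$$(B\varphi)(x)=(B1)(x)\cdot\varphi(x)\quad\text{for all }\varphi\in A .$$
By Proposition \ref{prop-op}(2), the same holds for $B=E$. Since $E(1)=0$, we get $w_i(x)=0$ for all $i>s$. This proves (1) and (3).

A non-zero convergent power series over a finite extension of the original field $K$ cannot vanish on a dense subset of a neighbourhood of $0$ in $K^n$. Applying this to $w_n$, written in the original coordinates centred at $o$, proves (2).
\end{proof}

\section{Proof of Theorem \ref{thm-dense}}

We first choose a suitable completion. For global function fields, the independence statement below is a form of Kisilevsky's analogue of Leopoldt's conjecture (cf.~\cite{Ki}).

\begin{lemma}\label{lem-place}
Let $L$ be a finitely generated field of characteristic $p$, and let $\lambda_1,\dots,\lambda_n\in L^*$ generate a group of rank $\rho\ge1$. Then there are a discrete valuation of $L$, with completion $\widehat{L}$, and an integer $e\ge1$ such that $|\lambda_i^e-1|<1$ for all $i$, and the closure in $\widehat{L}^*$ of the group generated by the $\lambda_i^e$ is isomorphic to $\Z_p^\rho$.
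\end{lemma}

\begin{proof}
Let $Y$ be a normal projective model of $L$ over $\F_p$ and $F\subseteq L$ its finite field of constants. The group $L^*/F^*$ embeds into the group of Weil divisors of $Y$, so it is free abelian. Choose $\mu_1,\dots,\mu_\rho\in L^*$ whose classes form a basis of the saturation of the subgroup of $L^*/F^*$ generated by the $\lambda_i$. Then the $\mu_j$ are $\F_p$-independent in $L^*/L^{*p}$.

Let $y\in Y$ be a regular closed point at which all the $\mu_j$ are units. Take the valuation given by the order of vanishing at $y$, and let $e$ be the order of the multiplicative group of the residue field of $y$. The elements $\nu_j:=\mu_j^e$ satisfy $|\nu_j-1|<1$, and they are still independent in $L^*/L^{*p}$ since $p\nmid e$. As $e$ annihilates $F^*$, the $\lambda_i^e$ generate a subgroup of finite index in the group generated by the $\nu_j$. So it suffices to show that the continuous homomorphism $\Z_p^\rho\to\widehat{L}^*$, $a\mapsto\nu^a$, is injective.

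We claim that $L\cap\widehat{L}^p=L^p$. If $\alpha\in L\setminus L^p$, then $\partial\alpha\ne0$ for some derivation $\partial$ of $L$. The valuation ring is a local ring of the blow-up of $Y$ at $y$, hence a localization of a finitely generated $\F_p$-algebra. So it is preserved by a non-zero multiple of $\partial$. Thus $\partial$ is continuous and extends to a derivation of $\widehat{L}$, which kills $\widehat{L}^p$. This proves the claim.

Suppose $\nu^a=1$ with $a\ne0$. Since $\widehat{L}^*$ has no $p$-torsion, we may assume $a\notin p\Z_p^\rho$. Choose $a'\in\Z^\rho$ with $a'\equiv a\bmod p$. Then $\nu^{a'}\in L\cap\widehat{L}^p=L^p$, contradicting the independence of the $\nu_j$.
\end{proof}

A birational self-map $g$ acts bijectively on the valuations of the function field by $(gv)(\varphi):=v(g^*\varphi)$. We identify prime divisors with their valuations. A {\it cycle} is a finite $g$-orbit consisting of prime divisors of the given variety. The next lemma is a version of results of Cantat \cite{Ca} and of Bell, Rogalski and Sierra \cite{BRS}. We include a proof valid in any characteristic.

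\begin{lemma}\label{lem-cycles}
Let $g$ be a birational self-map of a normal, geometrically integral projective variety $Y$ over a finitely generated field $L$. If $g$ has infinitely many cycles, then it has a non-constant invariant rational function.
\end{lemma}

\begin{proof}
Regard the cycles as reduced divisors. Let $M\subseteq L(Y)^*/L^*$ be the group of functions whose divisor is an integral combination of cycles. By Theorem \ref{thm-cl}, $M$ has infinite rank.

Let $\Sigma$ be the finite set of prime divisors $v$ of $Y$ such that $gv$ is not a prime divisor of $Y$. The conditions $(gv)(\varphi)=0$ for $v\in\Sigma$ define a subgroup $M'\subseteq M$ of infinite rank. Let $\varphi\in M'$. If $v\in\Sigma$, then $v(g^*\varphi)=0=v(\varphi)$. If $v$ is any other prime divisor, then $v$ and $gv$ belong to the same cycle or both belong to none, so again $v(g^*\varphi)=v(\varphi)$. Hence $g^*\varphi=c(\varphi)\varphi$ for some $c(\varphi)\in L^*$.

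Choose $\varphi_0,\dots,\varphi_n$ independent in $M'$, where $n=\dim Y$. They are algebraically dependent over $L$, so the monomials in them are linearly dependent. These monomials are eigenvectors of $g^*$, so two of them have the same eigenvalue. Their quotient is a non-constant invariant function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dense}]
Let $o$ be the given periodic point. Choose $m\ge1$ such that $g:=f^m$ fixes $o$ and has diagonalizable differential there. Choose a smooth affine neighbourhood $U$ of $o$ and an \'etale morphism $\pi:U\to\mathbb{A}^n$ with $\pi(o)=0$, such that this differential is $\diag(\lambda_1,\dots,\lambda_n)$ in the coordinates $\pi$. Let $L\subseteq k$ be a finitely generated field over which all these data are defined. Let $U_0\subseteq U$ be an open neighbourhood of $o$ on which $f$ can be applied $m$ times in succession, giving an \'etale morphism $g:U_0\to U$.

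Take the valuation of Lemma \ref{lem-place} and replace $m$ by $me$. Let $K$ be the completion of an algebraic closure of $\widehat{L}$. Then $|\lambda_i-1|<1$, and the closure $\Lambda$ of the group generated by the $\lambda_i$ is isomorphic to $\Z_p^\rho$. Let $\chi_1,\dots,\chi_\rho$ be a basis of the continuous homomorphisms $\Lambda\to\F_p$. The matrix $(\chi_j(\lambda_l))_{j,l}$ has rank $\rho$, since the $\lambda_l$ generate $\Lambda$ topologically.

By the inverse function theorem, $\pi$ is an analytic chart of $U(K)$ at $o$. So for $c\in L^*$ with $|c|$ small, there is an analytic map $\iota:\OO^n\to U_0(K)$ with
$$\iota(0)=o,\qquad\pi(\iota(z))=cz,\qquad\iota^*K[U]\subseteq A,\qquad g\circ\iota=\iota\circ g_c ,$$
where $g_c\in\GG_n$ is the rescaled germ of $g$. Decreasing $|c|$, we may apply Proposition \ref{prop-op} to all the $\chi_j$. We obtain bounded derivations $D_1,\dots,D_\rho$ of $A$ in the closure of $K[g_c^*]$, with
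\begin{equation}\label{eq-der}
\|D_j(z_l)-\chi_j(\lambda_l)z_l\|<1 .
\end{equation}

Let $b\in(\OO^*)^n$ and $b_i:=g_c^i(b)$. Let $Z\subseteq U_K$ be the Zariski closure of $\{\iota(b_i)\}_{i\ge0}$, with its reduced structure. We claim that every irreducible component of $Z$ has dimension at least $\rho$.

Let $I\subseteq A$ be the ideal of functions vanishing at all the $b_i$. It is closed and stable under $g_c^*$, so it is stable under each $D_j$. If $\varphi\in K[U]$ vanishes on $Z$, then $\iota^*\varphi\in I$, and therefore
$$0=(D_j\iota^*\varphi)(b_i)=\sum_{l=1}^nD_j(z_l)(b_i)\,\frac{\partial\,\iota^*\varphi}{\partial z_l}(b_i).$$
Thus the differential of $\iota$, which is an isomorphism, maps the vectors $\xi_j:=(D_j(z_l)(b_i))_l$ into the Zariski tangent space of $Z$ at $\iota(b_i)$. The coordinates of $b_i$ are units since $g_c\in\GG_n$. So by \eqref{eq-der}, the reductions of $\xi_1,\dots,\xi_\rho$ are linearly independent, and this tangent space has dimension at least $\rho$. Since the $\iota(b_i)$ are dense in $Z$, each component of $Z$ contains some $\iota(b_i)$ which is a smooth point of $Z$. This proves the claim.

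Now let $W\subseteq U$ be a dense open subset defined over $L$. The set $(L\cap\OO^*)^n$ is Zariski dense in $\mathbb{A}^n$, so it contains a point $b$ with $cb\notin\pi(U\setminus W)$. Then $x:=\iota(b)$ lies in $W$, and its $f$-orbit is well defined because its $g$-orbit stays in $U_0$. Since $\pi$ is quasi-finite, $x$ is defined over a finite extension $L'$ of $L$. An $L$-embedding $L'\to k$ turns $x$ into a point of $W(k)$ without changing the dimension of its orbit closure. By the claim, this dimension is at least $\rho$. Since $L$ can be chosen at the outset so that a given $W$ is defined over it, (1) is proved.

For (2), fix $L$ and suppose $f$ has no Zariski dense orbit. Let $Y$ be a normal projective variety over $L$ containing the $L$-model $U_L$ of $U$ as an open subset. For $W$ and $x$ as above, the closure in $U_L$ of the $g$-orbit of $x$ has pure dimension $n-1$ by the claim. Being \'etale and birational, $g$ is a local isomorphism along this orbit. So $g$ sends the valuation of each component of the closure to that of a component, and hence permutes these finitely many valuations. Thus $x$ lies on a cycle of $g$ on $Y$. Since $W$ is arbitrary, there are infinitely many cycles.

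By Lemma \ref{lem-cycles}, there is a non-constant $\varphi\in k(X)$ with $(f^m)^*\varphi=\varphi$. The elementary symmetric functions of $\varphi,f^*\varphi,\dots,(f^{m-1})^*\varphi$ are $f$-invariant. They are not all constant, because $\varphi$ is transcendental over $k$. This proves (2).
\end{proof}

\end{document}
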